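\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Gaussian, stable and Gumbel fluctuations for the spatial average of the parabolic Anderson model}
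\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the parabolic Anderson model with space-time white noise on $[0,L]$, with $u(0)\equiv1$ and Neumann, Dirichlet or periodic boundary conditions. We study the fluctuations of $\int_0^Lu(t,x)\,\d x$ as $L\to\infty$, allowing $t$ to grow with $L$ at any rate. The functional central limit theorem, known for a fixed time horizon, holds on $[0,T_L]$ if and only if $(\frac32\log L-T_L)/\sqrt{\log L}\to+\infty$. In the critical window the limit is a Brownian motion with an explicit smaller variance. If $t^{-1}\log L\to\alpha^3/12$ with $0<\alpha<2$, the limit is $\alpha$-stable, with an explicit scale. This also holds for the equation on $\R$, where stable limits had been conjectured. If $t\gg\log L$, no affine normalization has a nondegenerate limit, and the logarithm of the integral has Gumbel fluctuations as long as $t\ll L^{3/2}$.
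\end{abstract}

\noindent{\it Running head:} Limit laws for PAM at large times.

\section{Introduction}

We study the \emph{parabolic Anderson model}
\begin{equation}\label{PAM}
\begin{cases}
\partial_tu(t,x)=\frac12\partial_x^2u(t,x)+u(t,x)\,\eta(t,x),\qquad t>0,\ x\in[0,L],\\
u(0)\equiv1,
\end{cases}
\end{equation}
with Neumann, Dirichlet or periodic boundary conditions. Here $\eta$ is a space-time white noise on $\R_+\times\R$, and $u$ is the mild solution in the sense of Walsh \cite{Walsh}. Let $U$ be the solution of the same equation on the whole line. Put
\[
M_{L,t}=\int_0^Lu(t,x)\,\d x,\qquad \mathcal S_{L,t}=\frac{M_{L,t}-\E M_{L,t}}{L},
\]
and, with $\Phi$ the standard normal distribution function,
\[
f(t)=\E[U(t,0)^2]=2\e^{t/4}\Phi(\sqrt{t/2}),\qquad V(t)=\int_0^tf(s)\,\d s.
\]
Pu \cite[Theorem 1.1]{Pu} proved that for fixed $T$ the process $\sqrt L\,\mathcal S_{L,\bullet}$ converges in law in $C[0,T]$ to $B_{V(\bullet)}$, where $B$ is a standard Brownian motion. Our first theorem determines exactly how far $T$ may grow with $L$. The relevant parameter is
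\[
\Delta_L(t)=\frac{\log L-2t/3}{\sqrt t}.
\]
Each of the three theorems below holds for each of the three boundary conditions.

\begin{theorem}\label{th:FCLT}
Let $T=T_L$ satisfy $\inf_LT_L>0$ and $\Delta_L(T)\to\Delta\in[-\infty,+\infty]$ as $L\to\infty$. Define $\tau_L:[0,1]\to[0,T]$ by $V(\tau_L(r))=rV(T)$. Then
\[
\sqrt{\frac{L}{V(T)}}\;\mathcal S_{L,\tau_L(\bullet)}\xrightarrow{C[0,1]}\sqrt{\Phi\big(\Delta/\sqrt2\big)}\;B_\bullet\qquad\text{in law}.
\]
In particular, the limit is a standard Brownian motion if and only if $\Delta=+\infty$.
\end{theorem}

For constant $T$ this is Pu's theorem, whose counterpart on $\R$ is due to Huang, Nualart and Viitasaari \cite{HNV}. Growing times have been studied on $\R$. Chen, Khoshnevisan, Nualart and Pu \cite{CKNP} obtained a central limit theorem for $t=o(\log L)$. The closest result is that of Kim and Yi \cite{KY}, for $L=\e^{\lambda t}$. They showed that the centered integral at a single time, divided by its standard deviation, is asymptotically normal if $\lambda>2/3$ and tends to zero if $\lambda<2/3$. This leaves open the critical case and the nature of the fluctuations for $\lambda<2/3$.

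Below the Gaussian threshold, stable limits are known for sums of independent random exponentials \cite{BKL,BBM} and for certain static potentials on the lattice \cite{BMR}. Kim, Kim and Yi \cite{KKY} recently proved them for a time-independent white noise potential on $\R$. These results on static potentials rest on the spectral representation of the solution, which is not available for \eqref{PAM}. For space-time white noise, stable limits are recorded as a long-standing conjecture by Kuzgun and Tao \cite{KT}; see also \cite{KKY}. The next theorem proves this conjecture for all $0<\lambda<2/3$.

For $0<\alpha<2$, let $S_\alpha$ be the totally skewed $\alpha$-stable random variable such that, for $\theta>0$,
\[
\log\E\e^{-\theta S_\alpha}=-\Gamma(1-\alpha)\theta^\alpha\quad(\alpha\ne1),\qquad \log\E\e^{-\theta S_1}=\theta\log\theta .
\]

\begin{theorem}\label{th:stable}
Let $t=t_L$ be such that $p:=(12t^{-1}\log L)^{1/3}\to\alpha\in(0,2]$ as $L\to\infty$, and put
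\begin{equation}\label{b}
b_L=\left(\frac{4^{p-1}}{\Gamma(p)\sqrt{\pi pt/2}}\right)^{1/p}\exp\left\{\frac{(3p^2-1)t}{24}\right\}.
\end{equation}
\begin{itemize}
\item[(1)] If $\alpha<2$, then $(M_{L,t}-a_L)/b_L\to S_\alpha$ in law. Here $a_L=0$ if $\alpha<1$, $a_L=L$ if $\alpha>1$, and $a_L$ is the truncated mean \eqref{a} if $\alpha=1$.
\item[(2)] If $\alpha=2$ and $\Delta_L(t)\to-\infty$, then $\sqrt{1-p/2}\,(M_{L,t}-L)/b_L\to{\rm N}(0,1)$ in law.
\end{itemize}
The same statements hold with $\int_0^LU(t,x)\,\d x$ in place of $M_{L,t}$.
\end{theorem}

At still larger times there is no limit theorem of this type.

\begin{theorem}\label{th:Gumbel}
Let $t=t_L$ satisfy $t/\log L\to\infty$ as $L\to\infty$.
\begin{itemize}
\item[(1)] Suppose that $t=o(L^{3/2})$, and put $\beta=(12t^{-1}\log(Lt^{-2/3}))^{1/3}$. There are numbers $m_L=-t/24+(1+o(1))\beta^2t/8$, the same for all boundary conditions, such that
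\[
\P\{\beta(\log M_{L,t}-m_L)\le x\}\to\exp(-\e^{-x})\qquad\text{for all }x\in\R.
\]
\item[(2)] With or without the condition $t=o(L^{3/2})$, there are no $a_L\in\R$ and $b_L>0$ for which $(M_{L,t}-a_L)/b_L$ has a nondegenerate limit in law, even along a subsequence.
\end{itemize}
\end{theorem}

\begin{remark}
Every sequence $(L,t_L)$ with $L\to\infty$ and $\inf t_L>0$ has a subsequence covered by Theorem \ref{th:FCLT} with $\Delta>-\infty$, by Theorem \ref{th:stable}, or by Theorem \ref{th:Gumbel}. The theorems therefore list all limit laws of the spatial average under affine normalization. We do not identify the law of $\log M_{L,t}$ when $t$ is of order $L^{3/2}$ or larger.
\end{remark}

\begin{remark}
Throughout, let
\[
\gamma(p)=\frac{p^3-p}{24}.
\]
Ghosal and Lin \cite{GL}, building on Das and Tsai \cite{DT}, proved that $t^{-1}\log\E[U(t,0)^p]\to\gamma(p)$ for real $p>0$. Our theorems require moments up to a factor $1+o(1)$. As a by-product we obtain $\E[U(t,0)^p]\sim2^{p-1}\e^{\gamma(p)t}$ for every real $p>0$; see Remark \ref{rem:point}.
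\end{remark}

As in \cite{BMR,KY,KKY}, we cut the interval into nearly independent blocks. The main task is to find the tail of one block up to a factor $1+o(1)$. In Section \ref{sec:p} we derive, from the invariance of Brownian motion, an exact eigenmeasure for the $p$-th moment. In Section \ref{sec:asym} we use it to compute the asymptotics of real moments, and we convert these into tail asymptotics by Ehrhard's inequality. The theorems are proved in Section \ref{sec:proof}, where Kahane's inequality takes care of the boundary. The Appendix contains two elementary estimates.

We write $\|X\|_k=(\E|X|^k)^{1/k}$, $\langle v,w\rangle=\int_\R vw$, and $(v)_j=\int_j^{j+1}|v|$ for $j\in\Z$. The positive constants $c,C$ may change from line to line. Finally,
\[
Y_\ell=Y_\ell(t)=\int_0^\ell U(t,x)\,\d x .
\]

\section{Preliminaries}\label{sec:p}

\subsection{The Green's function and the Clark-Ocone formula}

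Let $\bm p_t$ be the heat kernel on $\R$ and $Z(t,x|s,y)$ the Green's function of the equation on $\R$. Put $\cZ_tv(x)=\int Z(t,x|0,y)v(y)\,\d y$, so that $U(t)=\cZ_t1$. We use the following facts from \cite[Sections 2 and 3]{AJRS}.
\begin{itemize}
\item[(G1)] $Z$ is continuous and positive, and satisfies the Chapman-Kolmogorov equation. The kernel $Z(t,\cdot|s,\cdot)$ depends only on the noise in $[s,t]\times\R$. Its law depends only on $t-s$ and is unchanged when the two space variables are exchanged.
\item[(G2)] The field $\bar Z_t(x,y)=Z(t,x|0,y)/\bm p_t(x-y)$ is stationary in $(x,y)\in\R^2$.
\item[(G3)] For all $k,T$, both $\sup_{0<t\le T}\|\bar Z_t(0,0)^{\pm1}\|_k$ and $\|\sup_{[0,1]^2}\bar Z_1^{\pm1}\|_k$ are finite.
\end{itemize}
By (G2) we have the shear identity, for processes in $x$,
\begin{equation}\label{shear}
\cZ_t(\e^{\theta\bullet}v)(x)\overset{\rm law}=\e^{\theta x+\theta^2t/2}\,\cZ_tv(x+\theta t).
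\end{equation}
By (G2), (G3) and Jensen's inequality, for nonzero $v\ge0$,
\begin{equation}\label{pm}
\|(\cZ_tv(x))^{\pm1}\|_k\le C_{T,k}\,(\bm p_t*v(x))^{\pm1},\qquad 0<t\le T.
\end{equation}
It\^o's isometry gives $\Var Y_\ell(t)=\int_0^tf(s)\|\bm p_{t-s}*\bm1_{[0,\ell]}\|_{L^2}^2\,\d s$, and hence
\begin{equation}\label{var}
(\ell-\sqrt{2t})V(t)\le\Var Y_\ell(t)\le\ell V(t).
\end{equation}
Note that $V(t)\ge t$, and that $V(t)\sim8\e^{t/4}$ as $t\to\infty$.

Let $D$ be the Malliavin derivative and $\{\mathcal F_s\}$ the filtration of the noise. The chaos expansion gives $D_{s,y}U(t,x)=Z(t,x|s,y)U(s,y)$ for $s<t$. The Clark-Ocone formula \cite{Nualart} gives, for $F,G\in\mathbb D^{1,2}$,
\begin{equation}\label{CO}
|\Cov(F,G)|\le\int_0^\infty\!\!\int_\R\big\|\E[D_{s,y}F\,|\,\mathcal F_s]\big\|_2\,\big\|\E[D_{s,y}G\,|\,\mathcal F_s]\big\|_2\,\d y\,\d s.
\end{equation}
It will be essential to keep the conditional expectations in \eqref{CO}.

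\subsection{Path integrals and Gaussian inequalities}

Fix $t$. Let $\mu$ be a finite measure on paths $\omega:[0,t]\to\R$, and let $\mu_k(s,\cdot)$ be the density of $(\omega_{s_1},\dots,\omega_{s_k})$ under $\mu$. Define
\[
\cW(\mu)=\mu(1)+\sum_{k\ge1}\int_{0<s_1<\dots<s_k<t}\int_{\R^k}\mu_k(s,y)\,\eta(\d s_1\,\d y_1)\cdots\eta(\d s_k\,\d y_k).
\]
This series converges in $L^2(\Omega)$ for all measures used below. Let $\bP_x$ be the law of a Brownian motion run backward in time from $\omega_t=x$. Iterating the mild equation gives $\cZ_tv(x)=\cW(v(\omega_0)\bP_x)$. In the Neumann and periodic cases it gives $u(t,x)=\cW(\pi_*\bP_x)$, where $\pi:\R\to[0,L]$ is the folding map or reduction modulo $L$, respectively. In the Dirichlet case, $u(t,x)$ corresponds to the restriction of $\bP_x$ to paths that stay in $(0,L)$.

Partition $[0,t]\times[-mL,mL]$ into cells $Q$ of size $2^{-m}t\times2^{-m}L$, and put $o_Q(\omega)=\int_0^t\bm1_Q(s,\omega_s)\,\d s$. The conditional expectation of $\cW(\mu)$ given the variables $\eta(Q)$ is
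\begin{equation}\label{Wm}
\cW_m(\mu)=\int\exp\Big\{\sum_Q\Big(\frac{o_Q(\omega)\eta(Q)}{|Q|}-\frac{o_Q(\omega)^2}{2|Q|}\Big)\Big\}\,\mu(\d\omega).
\end{equation}
Indeed, let $h$ be a linear combination of the $\bm1_Q$. Multiplied by $\exp\{\eta(h)-\frac12\|h\|_{L^2}^2\}$, both $\cW(\mu)$ and \eqref{Wm} have expectation $\int\exp\{\int_0^th(s,\omega_s)\d s\}\mu(\d\omega)$. Thus $\cW_m(\mu)\to\cW(\mu)$ a.s.\ and in $L^2$. In particular, $\cW(\mu)$ is nonnegative and increasing in $\mu$.

Part (1) of the next lemma follows Paouris and Valettas \cite{PV}; see Liu and Xie \cite{LX} for its use with partition functions.

\begin{lemma}\label{lem:Gauss}
\begin{itemize}
\item[(1)] The function $r\mapsto\Phi^{-1}(\P\{\log\cW(\mu)\le r\})$ is concave on every open interval on which it is finite.
\item[(2)] If $0<q\le1$, then $\E[\cW(\pi_*\mu)^q]\le\E[\cW(\mu)^q]$.
\item[(3)] $\log M_{L,t}$ is the sum of an ${\rm N}(0,t/L)$ variable and a variable independent of it.
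\end{itemize}
\end{lemma}

\begin{proof}
(1) Ehrhard's inequality \cite{Ehr} states that, for a standard Gaussian vector $G$, convex sets $A,A'$ and $0<\lambda<1$,
\[
\Phi^{-1}(\P\{G\in\lambda A+(1-\lambda)A'\})\ge\lambda\Phi^{-1}(\P\{G\in A\})+(1-\lambda)\Phi^{-1}(\P\{G\in A'\}).
\]
By H\"older's inequality, $\log\cW_m(\mu)$ is a convex function of $(\eta(Q))_Q$. Apply Ehrhard's inequality to its sublevel sets. Then let $m\to\infty$ at continuity points of the limit law, and use right-continuity.

(2) Kahane's inequality \cite{Kah} states that, for a centered Gaussian field $X$ with bounded covariance, $\E(\int\e^{X-\frac12\E X^2}\d\mu)^q$ does not increase when the covariance is increased pointwise. The field in \eqref{Wm} has covariance $\sum_Qo_Q(\omega)o_Q(\omega')/|Q|$. The map $\pi$ sends cells onto cells, and $o_Q(\pi\omega)\ge\sum_{Q':\pi Q'=Q}o_{Q'}(\omega)$. So applying $\pi$ to both paths increases the covariance. Let $m\to\infty$.

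(3) The variable $G=\eta([0,t]\times[0,L])/L$ is ${\rm N}(0,t/L)$. It is independent of the variables $\eta(Q)-|Q|G/t$ with $Q\subset[0,t]\times[0,L]$. For paths in $[0,L]$ we have $\sum_Qo_Q=t$. Hence \eqref{Wm} shows that $\e^{-G}M_{L,t}$ is independent of $G$.
\end{proof}

We shall also use that $X_n\to X$ in law whenever $\E\e^{-\theta X_n}\to\E\e^{-\theta X}<\infty$ for all $\theta>0$. This follows from the continuity theorem for moment generating functions after tilting by $\e^{-x}$.

\subsection{An eigenmeasure and moment bounds}

Let $B$ be a two-sided Brownian motion independent of $\eta$, and put
\[
w_p(x)=\exp\{B(x)-p|x|/2\},\qquad p>0.
\]
A measurable functional $F\ge0$ on positive continuous functions is \emph{$p$-homogeneous} if $F(av)=a^pF(v)$ for $a>0$. The first identity below is the stationarity property of Brown and Resnick \cite{BR}. The second is a functional continuum version of an identity for last passage percolation due to Rains \cite{Rains} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, and we adapt the change of measure of \cite{EJS}. The tent shape of $\log w_p$ agrees with the upper tail profile found by Ganguly and Hegde \cite{GH}.

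\begin{proposition}\label{pr:eigen}
If $F$ is $p$-homogeneous, then for all $x\in\R$ and $t>0$,
\begin{equation}\label{eigen}
\E F(w_p(x+\cdot))=\E F(w_p),\qquad \E F(\cZ_tw_p)=\e^{\gamma(p)t}\,\E F(w_p).
\end{equation}
\end{proposition}

\begin{proof}
The variable $w_p(x)^p$ is the Girsanov density that reverses the drift of $\log w_p$ between $0$ and $x$. This gives the first identity.

For the second we use the invariance of Brownian motion \cite{BG,FQ}: if $h_0(x)=B(x)+\theta_0x$ and $h_t=\log\cZ_t\e^{h_0}$, then $h_t-h_t(0)$ has the law of $h_0$. (By \eqref{shear}, general $\theta_0$ reduces to $\theta_0=0$.) Put $w_{a,b}(x)=\exp\{B(x)+ax\bm1_{x<0}+bx\bm1_{x>0}\}$. Fix $\theta_0,\theta_1,\theta_2\in\R$, and let $\theta_3=\theta_0$ and $x_i=iR$. For a suitable constant $c_R$,
\[
\mathcal D(h_0)=c_R\exp\Big\{\sum_{i=1}^3(\theta_{i-1}-\theta_i)h_0(x_i)\Big\}
\]
is the density of a probability measure $\tilde\P$ under which $h_0$ has drift $\theta_1$ on $[x_1,x_2]$, $\theta_2$ on $[x_2,x_3]$, and $\theta_0$ elsewhere. Let $\phi_1,\phi_2,\phi_3$ be bounded continuous functions of finitely many coordinates, and let $\Psi(h)=\prod_i\phi_i(\e^{h(x_i+\cdot)-h(x_i)})$. Both $\mathcal D$ and $\Psi$ depend only on increments, so $\E[\mathcal D(h_0)\Psi(h_0)]=\E[\mathcal D(h_t)\Psi(h_t)]$. With $v_i=\exp\{h_t(x_i+\cdot)-h_0(x_i)\}$ and $R$ large, this reads
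\begin{equation}\label{three}
\prod_{i=1}^3\E\phi_i(w_{\theta_{i-1},\theta_i})=\tilde\E\prod_{i=1}^3v_i(0)^{\theta_{i-1}-\theta_i}\phi_i\big(v_i/v_i(0)\big).
\end{equation}
In the path integral for $v_i(x)$, keep only the paths that stay within distance $R/2$ of $x_i$. The error tends to zero in $L^1(\tilde\P)$ as $R\to\infty$. The three truncated processes depend on disjoint parts of the noise and of the increments of $h_0$, and the $i$-th has the law of the corresponding truncation of $\cZ_tw_{\theta_{i-1},\theta_i}$. By \eqref{pm}, all positive and negative moments of $v_i(0)$ are bounded in $R$. Hence \eqref{three} remains true when the $v_i$ are independent with the laws of $\cZ_tw_{\theta_{i-1},\theta_i}$.

Let $K(a,b)=\E[\cZ_tw_{a,b}(0)^{a-b}]$. Taking all $\phi_i=1$ gives $K(\theta_0,\theta_1)K(\theta_1,\theta_2)K(\theta_2,\theta_0)=1$. Thus $K(a,b)=\e^{k(a)-k(b)}$ with the continuous function $k=\log K(\cdot,0)$. Taking only $\phi_2=\phi_3=1$ then gives
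\[
\E F(\cZ_tw_{a,b})=K(a,b)\,\E F(w_{a,b})\qquad\text{for every $(a-b)$-homogeneous }F.
\]
Use this with $F(v)=v(\theta t)^{a-b}$. Since $w_{a+\theta,b+\theta}=\e^{\theta\bullet}w_{a,b}$ and $\E[w_{a,b}(x)^{a-b}]=\e^{(a^2-b^2)x/2}$, \eqref{shear} yields
\[
K(a+\theta,b+\theta)=K(a,b)\exp\{(a-b)\theta^2t/2+(a^2-b^2)\theta t/2\}.
\]
So the increments of $k(a)-ta^3/6$ are translation invariant, and this function is affine. Since $\E w_1\equiv1$, we have $K(\frac12,-\frac12)=1$, and the slope must be $-t/24$. Therefore $K(p/2,-p/2)=\e^{\gamma(p)t}$.
\end{proof}

For $p$-homogeneous and translation invariant $F$, define
\[
\nu_p(F)=\E\Big[F(w_p)\Big/\!\int w_p^p\Big].
\]
This normalization is familiar from extreme value theory \cite{DY}. By \eqref{eigen} and (G1), the functional $H_p(v)=\E\langle v,w_p\rangle^p$ is translation invariant and satisfies
\begin{equation}\label{H}
\E H_p(\cZ_tv)=\e^{\gamma(p)t}H_p(v).
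\end{equation}

\begin{lemma}\label{lem:nu}
For $F$ as above, $\nu_p(\E F(\cZ_t\,\cdot))=\e^{\gamma(p)t}\nu_p(F)$. Moreover, with $\kappa_p=p2^{p-1}/\Gamma(p)$,
\[
\nu_p\big(\langle1,\cdot\rangle^p\big)=\E\Big(\int w_p\Big)^{p-1}=\kappa_p,\qquad \nu_p(H_p)=2^{1-p}\kappa_p .
\]
\end{lemma}

\begin{proof}
Let $w,w'$ be independent copies of $w_p$, and let $v=\cZ_tw$. By \eqref{eigen}, $\int v^p<\infty$ a.s. Consider $m(x,y)=\E[\Xi(y)\,w(x)^p/\int w^p]$, where $\Xi(y)$ is one of
\[
F(v)\frac{v(y)^p}{\int v^p},\qquad \Big(\int w\Big)^{p-1}w(y),\qquad \langle w,w'\rangle^{p-1}w(y)w'(y).
\]
The first identity in \eqref{eigen} and the stationarity of the noise give $m(x+z,y+z)=m(x,y)$. Hence $\int m(0,y)\,\d y=\int m(x,0)\,\d x$. For the first choice of $\Xi$, this and the second identity in \eqref{eigen} prove the first assertion. The other two choices give $\nu_p(\langle1,\cdot\rangle^p)=\E(\int w)^{p-1}$ and $\nu_p(H_p)=\E\langle w,w'\rangle^{p-1}$.

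The process $ww'$ has the law of $w(2\,\cdot)$, which accounts for the factor $2^{1-p}$. By Dufresne's identity \cite{Duf}, $\int_0^\infty w$ has the law of $2/G$, where $G$ is a standard gamma variable with shape $p$. Therefore
\[
\E\Big(\int w\Big)^{p-1}=\frac{2^{p-1}}{\Gamma(p)^2}\int_0^\infty\!\!\int_0^\infty(x+y)^{p-1}\e^{-x-y}\,\d x\,\d y=\kappa_p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mom}
Fix $p_1<\infty$. For all $0<p\le p_1$ and $t,\ell\ge0$,
\[
\E Y_\ell^p\le C(1+\ell p^2)^{p\vee1}\e^{\gamma(p)t}.
\]
If $p\le1$ and $\ell\ge p^{-2}$, then $\E Y_\ell^p\ge c\,\e^{\gamma(p)t}$. The constants depend only on $p_1$.
\end{lemma}

\begin{proof}
Write $w_p(x)^p=w(p^2x)$, so that $w$ has the law of $w_1$. By (G1), $\int\cZ_tv$ has the law of $\langle v,U(t)\rangle$. So Lemma \ref{lem:nu} gives
\[
\E\frac{\langle w_p,U(t)\rangle^p}{\int w}=\frac{2^{p-1}}{\Gamma(p+1)}\,\e^{\gamma(p)t}.
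\]
The left side is at least $\E[Y_{p^{-2}}^p]\,\E[\inf_{[0,1]}w/\int w]$. For $p\le1$ it is at most $\E[Y_{p^{-2}}^p]\sum_j\E[\sup_{[j,j+1]}w/\int w]$, and the sum is finite by Lemma \ref{lem:UI}. This settles the case $\ell=p^{-2}$. The lower bound extends by monotonicity. For the upper bound, cover $[0,\ell]$ by intervals of length $p^{-2}$.
\end{proof}

\section{Asymptotic behavior of the moments and the tails}\label{sec:asym}

This section is devoted to the following two propositions.

\begin{proposition}\label{pr:mom}
Let $t,\ell\to\infty$ with $\log\ell=o(t)$. Then, uniformly for $p$ in compact subsets of $(0,2]$,
\[
\E Y_\ell^p=(1+o(1))\,\frac{p\,4^{p-1}}{\Gamma(p)}\,\ell\,\e^{\gamma(p)t}.
\]
\end{proposition}

\begin{proposition}\label{pr:tail}
Let $t,\ell$ be as above, and let $p\in(0,2]$ vary with $t$ so that $p\to\alpha>0$. Then the probability density
\begin{equation}\label{rho}
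\rho_p(z)=\frac{p\sqrt t\;y^p\,\P\{Y_\ell>y\}}{\E Y_\ell^p},\qquad\text{where } y=\e^{\gamma'(p)t+z\sqrt t},
\end{equation}
converges to the ${\rm N}(0,\alpha/4)$ density locally uniformly, and hence in $L^1(\R)$.
\end{proposition}

Proposition \ref{pr:mom} rests on two lemmas. The first treats an interval of fixed length, and the second shows that different intervals contribute almost additively.

Fix $q\in(0,1]$ and put $[v]=\sum_j(v)_j^q$. Let $\cV$ be the set of nonzero functions $v\ge0$ with $[v]<\infty$. It is a separable metric space for the distance $[v-v']$. Define
\[
F_t^p(v)=\e^{-\gamma(p)t}\,\E\langle v,U(t)\rangle^p=\e^{-\gamma(p)t}\,\E\Big(\int\cZ_tv\Big)^p.
\]

\begin{lemma}\label{lem:erg}
If $t_n\to\infty$ and $q\le p_n\to p$, then $F^{p_n}_{t_n}(v)\to2^{p-1}H_p(v)$ for every $v\in\cV$.
\end{lemma}

\begin{proof}
\emph{Step 1: equicontinuity.} Apply Lemma \ref{lem:smooth} with $x=x'$ on the time interval $[t-1,t]$, and then Lemma \ref{lem:mom}. This gives $\E\sup_{[j,j+1]}U(t)^{p_n}\le C\e^{\gamma(p_n)t}$ for $t\ge1$. By \eqref{eigen}, also $\E\sup_{[j,j+1]}w_{p_n}^{p_n}\le C$. Now
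\[
|\langle v,U(t)\rangle^q-\langle v',U(t)\rangle^q|\le\sum_j(v-v')_j^q\sup_{[j,j+1]}U(t)^q,
\]
and likewise for $w_{p_n}$. Minkowski's inequality in $L^{p_n/q}$ shows that, for $F=F_t^{p_n}$ with $t\ge1$ and for $F=H_{p_n}$,
\begin{equation}\label{equi}
|F(v)^{q/p_n}-F(v')^{q/p_n}|\le C[v-v'],\qquad F(v)\le C[v]^{p_n/q}.
\end{equation}
In particular $H_{p_n}\to H_p$ on $\cV$, since this is clear for compactly supported $v$. Also, by \eqref{pm} and Minkowski's inequality,
\begin{equation}\label{Znorm}
\big\|[\cZ_\varepsilon v]\big\|_k\le C_k\big[\bm p_\varepsilon*|v|\big]\le C_k[v],\qquad 0<\varepsilon\le1.
\end{equation}

\emph{Step 2: a monotone quantity.} Let $\bF_{n,t}=(F_t^{p_n},H_{p_n})$ and $\cE_n(t)=\nu_{p_n}(|\bF_{n,t}|)$, where $|\cdot|$ is the Euclidean norm. By (G1) and \eqref{H}, $\E\bF_{n,t}(\cZ_\varepsilon v)=\e^{\gamma(p_n)\varepsilon}\bF_{n,t+\varepsilon}(v)$. So Lemma \ref{lem:nu} gives
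\begin{equation}\label{defect}
\e^{\gamma(p_n)\varepsilon}\big(\cE_n(t)-\cE_n(t+\varepsilon)\big)=\nu_{p_n}\big(\E|\bF_{n,t}(\cZ_\varepsilon\,\cdot)|-|\E\bF_{n,t}(\cZ_\varepsilon\,\cdot)|\big)\ge0 .
\end{equation}
It also gives $\nu_{p_n}(\bF_{n,t})=\bm\kappa_{p_n}$, where $\bm\kappa_p=(\kappa_p,2^{1-p}\kappa_p)$. Hence $|\bm\kappa_{p_n}|\le\cE_n(t)\le C$.

\emph{Step 3.} We claim that if $s_n\ge1$ and $\cE_n(s_n)-\cE_n(s_n+1)\to0$, then
\begin{equation}\label{claim}
F^{p_n}_{s_n}\to2^{p-1}H_p\ \text{ on }\cV,\qquad \cE_n(s_n)\to|\bm\kappa_p|.
\end{equation}
By \eqref{equi} and a diagonal argument, it suffices to treat a subsequence along which $\bF_{n,s_n}(v_n)\to\bF(v)$ whenever $v_n\to v$ in $\cV$. Here $\bF=(F,H_p)$ is continuous. By \eqref{equi} and \eqref{Znorm}, the functional inside $\nu_{p_n}$ in \eqref{defect}, with $t=s_n$, converges in the same sense. Almost surely, $w_{p_n}\to w_p$ in $\cV$ and $\int w_{p_n}^{p_n}\to\int w_p^p$. Fatou's lemma therefore shows that almost every realization $w$ of $w_p$ satisfies
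\[
\E|\bF(\cZ_\varepsilon w)|=|\E\bF(\cZ_\varepsilon w)|\qquad\text{for }\varepsilon=1,\tfrac12,\tfrac13,\dots
\]
Fix such a $w$ with $w(x)\le C\e^{-c|x|}$. Equality in the triangle inequality means that $G(\cZ_\varepsilon w)$ is a.s.\ a constant, where $G=F/H_p$.

Let $k\in C_c(\R)$, and shift the noise by $\varepsilon^{-1}\bm1_{[0,\varepsilon]}(s)k(y)$. This turns $\cZ_\varepsilon w(x)$ into
\[
w_\varepsilon^k(x)=\cW\Big(w(\omega_0)\exp\Big\{\frac1\varepsilon\int_0^\varepsilon k(\omega_s)\,\d s\Big\}\bP_x\Big).
\]
The shift preserves null sets by the Cameron-Martin theorem, so $G(w^k_\varepsilon)=G(w^0_\varepsilon)$ a.s. As $\varepsilon\to0$, the mean of $w_\varepsilon^k(x)$ tends to $\e^{k(x)}w(x)$ and stays below $C\e^{-c|x|}$. The chaos kernels of $w_\varepsilon^k(x)$ are at most $C$ times those of $U(\varepsilon,x)$, so its variance is at most $C(f(\varepsilon)-1)\to0$. By dominated convergence, $\E\big([w_\varepsilon^k-\e^kw]\big)\to0$. Hence $G(\e^kw)=G(w)$. The functions $\e^kw$ are dense in $\cV$, so $G$ is constant.

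By \eqref{equi} and Lemma \ref{lem:UI}, the variables $|\bF_{n,s_n}(w_{p_n})|/\int w_{p_n}^{p_n}$ are uniformly integrable. Thus $\nu_p(\bF)=\bm\kappa_p$, which forces $G=2^{p-1}$. For the same reason $\cE_n(s_n)\to\nu_p(|\bF|)=|\bm\kappa_p|$. This proves \eqref{claim}.

\emph{Step 4.} The functions $\cE_n$ are nonincreasing and uniformly bounded, so Step 3 applies to some $s_n\in[1,t_n]$. Then $\cE_n(s_n)\ge\cE_n(t_n)\ge\cE_n(t_n+1)\ge|\bm\kappa_{p_n}|$, and both ends tend to $|\bm\kappa_p|$. Hence Step 3 applies to $t_n$ itself.
\end{proof}

\begin{remark}\label{rem:point}
Let $v=Z(1,0|0,\cdot)$, for which $[v]$ has all moments. By (G1), Lemma \ref{lem:erg}, \eqref{equi} and \eqref{eigen},
\[
\e^{-\gamma(p)t}\E[U(t+1,0)^p]=\E F_t^p(v)\to2^{p-1}\E[\cZ_1w_p(0)^p]=2^{p-1}\e^{\gamma(p)}\qquad\text{for every }p>0.
\]
\end{remark}

\begin{lemma}\label{lem:cov}
Let $X_j=\int_j^{j+1}U(t,x)\,\d x$ and $q_0>0$. Uniformly in $q\in[q_0,1]$, $t>0$ and $i,j\in\Z$,
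\[
\E[X_i^qX_j^q]\le C\e^{2\gamma(q)t}+C\e^{\gamma(2q)t-c|i-j|}.
\]
\end{lemma}

\begin{proof}
Let $g_j(x)=\e^{-|x-j|}$ and $\tilde X_j=\langle g_j,U(t)\rangle\ge X_j/\e$. Lemma \ref{lem:mom} gives $\E\tilde X_j^q\le C\e^{\gamma(q)t}$, so it is enough to bound $\Cov(\tilde X_i^q,\tilde X_j^q)$. Put $\psi_j(s,y)=\int g_j(x)Z(t,x|s,y)\,\d x$. The process $\psi_j(s,\cdot)$ is independent of $\mathcal F_s$ and has the law of $\cZ_{t-s}g_j$. We have $\tilde X_j=\langle U(s),\psi_j(s)\rangle$, and $\tilde X_j^q\in\mathbb D^{1,2}$ by \eqref{pm}. For $y\in[m,m+1]$ with $m\in\Z$, Jensen's inequality gives
\begin{equation}\label{DX}
0\le D_{s,y}\tilde X_j^q=q\tilde X_j^{q-1}(U\psi_j)(s,y)\le\int_m^{m+1}(U\psi_j)(s,y)\,(U\psi_j)(s,y')^{q-1}\,\d y'.
\end{equation}
Let $\theta=q/4$ and $r=t-s$. We claim that for $y,y'\in[m,m+1]$,
\begin{align}
\|U(s,y)U(s,y')^{q-1}\|_2&\le C\e^{\gamma(2q)s/2},\label{past}\\
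\E[\psi_j(s,y)\psi_j(s,y')^{q-1}]&\le C\e^{(\gamma(q)+q\theta^2/2)r-q\theta|y-j|}.\label{future}
\end{align}
For $s\le1$, respectively $r\le1$, these follow from \eqref{pm} and H\"older's inequality, since $\bm p_r*g_j$ is then comparable to $g_j$. For $s>1$, \eqref{past} follows from Lemmas \ref{lem:smooth} and \ref{lem:mom}. For $r>1$, use $g_j(x)\le\e^{\pm\theta(x-j)}$, \eqref{shear} and Lemma \ref{lem:mom} to get
\[
\E\,(\cZ_{r-1}g_j)_l^q\le C\e^{(\gamma(q)+q\theta^2/2)r-q\theta|l-j|},\qquad l\in\Z.
\]
Lemma \ref{lem:smooth} then yields \eqref{future}.

By \eqref{DX}, $\|\E[D_{s,y}\tilde X_j^q\,|\,\mathcal F_s]\|_2$ is at most the product of the right sides of \eqref{past} and \eqref{future}. Therefore \eqref{CO} gives
\[
|\Cov(\tilde X_i^q,\tilde X_j^q)|\le C\e^{-c|i-j|}\int_0^t\e^{\gamma(2q)s+(2\gamma(q)+q\theta^2)(t-s)}\,\d s.
\]
Since $\gamma(2q)-2\gamma(q)=q^3/4$ and $q\theta^2=q^3/16$, the integral is at most $C\e^{\gamma(2q)t}$.
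\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:mom}]
It suffices to consider $p\to\alpha\in(0,2]$. Fix a positive integer $K$. By monotonicity in $\ell$, we may assume that $\ell=mK$ with $m$ an integer. For $0<p\le2$ and $y_i\ge0$,
\[
\Big|\Big(\sum_iy_i\Big)^p-\sum_iy_i^p\Big|\le\sum_{i\ne j}(y_iy_j)^{p/2}.
\]
Indeed, one direction follows by applying the subadditive function $x^{p/2}$ to $(\sum y_i)^2$, and the other from $\sum y_i\ge\max y_i$. Apply this to the integrals of $U(t)$ over the $m$ intervals of length $K$. Splitting these into unit intervals and using Lemma \ref{lem:cov} with $q=p/2$, we get
\[
|\E Y_\ell^p-m\,\E Y_K^p|\le C\ell^2\e^{2\gamma(p/2)t}+Cm\,\e^{\gamma(p)t}=C\ell\,\e^{\gamma(p)t}\big(\ell\e^{-p^3t/32}+K^{-1}\big),
\]
with $C$ independent of $K$. By Lemma \ref{lem:erg}, every limit point of $\ell^{-1}\e^{-\gamma(p)t}\E Y_\ell^p$ is within $C/K$ of $2^{\alpha-1}H_\alpha(\bm1_{[0,K]})/K$. By the first identity in \eqref{eigen},
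\[
\frac{H_\alpha(\bm1_{[0,K]})}K=\frac1K\int_0^K\E\Big[w_\alpha(x)\Big(\int_0^Kw_\alpha\Big)^{\alpha-1}\Big]\d x=\int_0^1\E\Big(\int_{-rK}^{(1-r)K}w_\alpha\Big)^{\alpha-1}\d r .
\]
The last expression is finite and its integrand is monotone in $K$, so it tends to $\kappa_\alpha$ as $K\to\infty$. Finally, $2^{\alpha-1}\kappa_\alpha=\alpha4^{\alpha-1}/\Gamma(\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:tail}]
Let $\theta>0$ and $p'=p-\theta/\sqrt t$. By Proposition \ref{pr:mom} and $\gamma''(p)=p/4$,
\[
\int\e^{-\theta z}\rho_p(z)\,\d z=\e^{\theta\gamma'(p)\sqrt t}\,\frac{p\,\E Y_\ell^{p'}}{p'\,\E Y_\ell^p}\to\e^{\alpha\theta^2/8}.
\]
So $\rho_p(z)\,\d z$ converges weakly to ${\rm N}(0,\alpha/4)$. We upgrade this by convexity.

Fix $A>0$ and let $g(r)=\Phi^{-1}(\P\{\log Y_\ell\le r\})$. Markov's inequality with exponent $p/2$ gives $\P\{\log Y_\ell>\gamma'(p/2)t\}\le C\ell\e^{-p^3t/96}\to0$. Thus $g(\gamma'(p/2)t)\ge0$ for large $t$. On the other hand, $\int_A^{A+1}\rho_p\ge c$ implies $\P\{\log Y_\ell>\gamma'(p)t+A\sqrt t\}\ge\e^{-Ct}$. Thus $g(\gamma'(p)t+A\sqrt t)\le C\sqrt t$. Between these two points, which are at least $ct$ apart, $g$ is nondecreasing and, by Lemma \ref{lem:Gauss}(1), concave. It follows that $\tilde g(z)=g(\gamma'(p)t+z\sqrt t)$ is concave and $C$-Lipschitz on $(-A,A)$.

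The function $\Upsilon=-\log(1-\Phi)$ is increasing and satisfies $\Upsilon''\le1$. So for $z,z_0\in(-A,A)$,
\[
\Upsilon(\tilde g(z))\le\Upsilon(\tilde g(z_0))+\Upsilon'(\tilde g(z_0))\,\tilde g'_+(z_0)(z-z_0)+C(z-z_0)^2 .
\]
Hence $\Upsilon(\tilde g(z))-Cz^2$ is concave. Since $\log\rho_p+\Upsilon\circ\tilde g$ is affine, $\e^{Cz^2}\rho_p(z)$ is log-convex, and therefore convex, on $(-A,A)$. Convex functions that converge as distributions on an open interval converge locally uniformly there.
\end{proof}

\section{Proof of Theorems \ref{th:FCLT}, \ref{th:stable} and \ref{th:Gumbel}}\label{sec:proof}

We begin by reducing $M_{L,t}$ to sums of independent variables. For $R>0$, let $E_R=\{\sup_{s\le t}|\omega_s-\omega_t|<R\}$ and $\hat U(t,x)=\cW(\bm1_{E_R}\bP_x)$. This field is stationary in $x$ and depends only on the noise in $[0,t]\times[x-R,x+R]$. We have $\hat U\le U$ on $\R$ and $\hat U\le u$ on $[R,L-R]$. Write $\hat Y_\ell=\int_0^\ell\hat U(t,x)\,\d x$.

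\begin{lemma}\label{lem:loc}
Let $0<q\le1$, and let $I\subset[0,L]$ and $J\subset[R,L-R]$ be intervals. Then, with absolute constants,
\[
\E\Big(\int_Iu(t)\Big)^q\le C(1+|I|q^2)\e^{\gamma(q)t},\qquad
\E\Big(\int_J(u-\hat U)(t)\Big)^q\le C(1+|J|q^2)\e^{\gamma(q)t-cqR^2/t}.
\]
The same bounds hold for $U$ in place of $u$ and arbitrary intervals.
\end{lemma}

\begin{proof}
It suffices to treat $U$. In the Dirichlet case this is because $u\le U$. In the other two cases it follows from Lemma \ref{lem:Gauss}(2), applied to $\int_I\bP_x\,\d x$ and $\int_J\bm1_{E_R^c}\bP_x\,\d x$. The first bound is then Lemma \ref{lem:mom}, and so is the second if $qR^2\le t$.

Suppose that $qR^2>t$, and put $R_k=2^{-k/4}R/7$, so that $\sum_{k\ge0}R_k<R$. On $E_R^c$ there are $k\ge0$ and a dyadic subinterval $[s,s']$ of $[0,t]$ of length $2^{-k}t$ with $|\omega_{s}-\omega_{s'}|\ge R_k$. Thus, with $\theta_k=2^kR_k/t$,
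\[
\bm1_{E_R^c}\le\sum_{k\ge0}\sum_{[s,s']}\sum_\pm\exp\{\pm\theta_k(\omega_s-\omega_{s'})-\theta_kR_k\}.
\]
Up to the factor $\e^{\theta^2(s'-s)/2}$, the measure $\e^{\theta(\omega_s-\omega_{s'})}\bP_x$ is the translate of $\bP_x$ by a deterministic path that does not depend on $x$. The law of $\eta$ is invariant under time-dependent spatial translations. So $\int_J\cW(\e^{\theta(\omega_s-\omega_{s'})}\bP_x)\,\d x$ has the law of $\e^{\theta^2(s'-s)/2}Y_{|J|}$. By the subadditivity of $x^q$,
\[
\E\Big(\int_J(U-\hat U)(t)\Big)^q\le\E[Y_{|J|}^q]\sum_{k\ge0}2^{k+1}\exp\Big\{-\frac{2^{k/2}qR^2}{98t}\Big\}\le C\,\E[Y_{|J|}^q]\,\e^{-cqR^2/t}.\qedhere
\]
\end{proof}

Assume now that $\inf t_L>0$ and $\Lambda:=\log(Lt^{-2/3})\to\infty$. Put
\[
R=\Lambda t^{2/3},\qquad \ell_1=\Lambda R,\qquad \ell_2=2R,\qquad n=\Big\lfloor\frac{L-2R}{\ell_1+\ell_2}\Big\rfloor\sim\frac{L}{\ell_1}=\frac{\e^\Lambda}{\Lambda^2}.
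\]
Starting from the point $R$, lay down alternately $n$ long intervals of length $\ell_1$ and $n$ short intervals of length $\ell_2$. Let $A_1$ and $A_2$ be the integrals of $\hat U(t)$ over the long and the short intervals, respectively, and write
\begin{equation}\label{blocks}
M_{L,t}=A_1+A_2+A_3 .
\end{equation}
For $k=1,2$, the variable $A_k$ is a sum of $n$ independent copies of $\hat Y_{\ell_k}$. Moreover $A_3\ge0$, and Lemma \ref{lem:loc} gives
\begin{equation}\label{A3}
\E A_3^q\le C\e^{\gamma(q)t}\big(1+\ell_1q^2+Lq^2\e^{-cqR^2/t}\big),\qquad 0<q\le1.
\end{equation}
The same decomposition applies to $\int_0^LU(t,x)\,\d x$.

If $t=O(\log L)$, then $\ell_1\le C(\log L)^3$ and $R^2/t\ge c(\log L)^2$. In that case, for fixed $q$,
\begin{equation}\label{A3b}
\E A_3^q\le C\ell_1\e^{\gamma(q)t},\qquad n\,\E(Y_{\ell_k}-\hat Y_{\ell_k})\le CL\e^{-c(\log L)^2}.
\end{equation}
All our normalizations in this regime are at least $L^{-C}$. We may therefore replace $A_k$ by a sum $\Sigma_k$ of $n$ independent copies of $Y_{\ell_k}$. For a scale $d>0$, a smooth function $\chi$ with $\chi(0)=0$ and $\chi'$ bounded, and $\theta>0$,
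\begin{equation}\label{laplace}
\log\E\exp\Big\{-\theta\Big(\frac{\Sigma_k}d-n\E\chi\Big(\frac{Y_{\ell_k}}d\Big)\Big)\Big\}
=\theta\int_0^\infty(\chi'(y)-\e^{-\theta y})\,n\P\{Y_{\ell_k}>dy\}\,\d y+O(n\delta^2),
\end{equation}
provided that $\delta:=\E[1-\e^{-\theta Y_{\ell_k}/d}]\le1/2$.

\begin{proof}[Proof of Theorem \ref{th:stable}]
Write $b=b_L$. For large $L$ we have $p<2$, and $\log L=(p\gamma'(p)-\gamma(p))t$ by the definition of $p$. For $\ell=\ell_1$ or $\ell_2$, define $h$ by
\[
\frac L\ell\,\P\{Y_\ell>by\}=h(y)\,y^{-p}.
\]
By \eqref{b}, \eqref{rho} and Proposition \ref{pr:mom},
\[
h(y)=(1+o(1))\sqrt{\pi p/2}\;\rho_p\Big(\frac{\log y+O(\log t)}{\sqrt t}\Big).
\]
By Proposition \ref{pr:tail}, $h(y)\to1$ whenever $\log y=o(\sqrt t)$, and $h(y)\le C$ for $|\log y|\le\sqrt t$. Markov's inequality gives $\rho_p\le p\sqrt t$ everywhere. Consequently,
\begin{equation}\label{h}
h(y)\le C\min\{\sqrt t,\,1+|\log y|\}\qquad\text{for all }y>0.
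\end{equation}

Two error terms are negligible on any scale $d\ge b$. First, \eqref{A3b} with $q=\alpha/2$ gives $A_3/b\to0$ in probability, because $\gamma(q)/q<\gamma'(\alpha)$. Second, since $1-\e^{-x}\le x^{p/2}$, Lemma \ref{lem:mom} gives
\[
n\delta^2\le CL\ell_1\e^{2\gamma(p/2)t}b^{-p}\le C\ell_1\sqrt t\,\e^{-p^3t/32}\to0 .
\]

\textbf{Case 1}: $\alpha<2$. Take $d=b$. Take $\chi(y)=0$, $1-\e^{-y}$ or $y$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Recall that $n\ell_1/L\to1$ and $n\ell_2/L\to0$. By \eqref{h} and dominated convergence, the right side of \eqref{laplace} tends to $0$ for $k=2$. For $k=1$ it tends to
\[
\theta\int_0^\infty(\chi'(y)-\e^{-\theta y})y^{-\alpha}\,\d y=\log\E\e^{-\theta S_\alpha}.
\]
So $(M_{L,t}-a)/b\to S_\alpha$ with $a=nb\sum_{k}\E\chi(Y_{\ell_k}/b)$. If $\alpha<1$, then $a=0$. If $\alpha>1$, then $a=L+O(\ell_1)=L+o(b)$. If $\alpha=1$, then $a$ equals
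\begin{equation}\label{a}
a_L:=nb_L\sum_{k=1}^2\E\big[1-\e^{-Y_{\ell_k}/b_L}\big].
\end{equation}

\textbf{Case 2}: $\alpha=2$ and $\Delta_L(t)\to-\infty$. Then $\varepsilon=2-p$ satisfies $\varepsilon\to0$ and $\varepsilon\sqrt t\to\infty$. We first check that $h\le C$ on $[\e^{-t/4},1]$. For $y$ in this interval, $by=\e^{\gamma'(p')t}$ with some $p'\in[1,p]$. Propositions \ref{pr:mom} and \ref{pr:tail} at $p'$ and $z=0$, and then the convexity of $\gamma$, give
\[
\P\{Y_\ell>by\}\le C\ell t^{-1/2}\e^{\gamma(p')t}(by)^{-p'}\le C\ell t^{-1/2}\e^{\gamma(p)t}(by)^{-p}.
\]
This is the required bound.

Take $d=b\sqrt{2/\varepsilon}$ and $\chi(y)=y$. Since $(d/b)^{-p}\sim\varepsilon/2$, the main term in \eqref{laplace} is
\[
(1+o(1))\,\frac{n\ell_k}L\,\frac{\theta^2}2\int_0^\infty\frac{1-\e^{-\theta y}}{\theta y}\,h(yd/b)\,\varepsilon y^{\varepsilon-1}\,\d y .
\]
By \eqref{h}, the range $y>1$ contributes $O(\varepsilon\log(1/\varepsilon))$ to the integral, and the range $y<\e^{-t/4}$ contributes $O(\sqrt t\,\e^{-\varepsilon t/4})$. Both tend to zero. On the remaining range $h(yd/b)$ is bounded, and we substitute $x=y^\varepsilon$. For fixed $x\in(0,1)$ we have $y\to0$ and $\log(yd/b)=o(\sqrt t)$. So the integral tends to $1$, and $(M_{L,t}-L)/d\to{\rm N}(0,1)$.
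\end{proof}

For Theorem \ref{th:FCLT} we first consider a single time.

\begin{proposition}\label{pr:CLT}
Let $\inf t_L>0$, $\Delta_L(t)\to\Delta\in[-\infty,\infty]$ and $\sigma^2=LV(t)$. Then $(M_{L,t}-L)/\sigma\to{\rm N}(0,\Phi(\Delta/\sqrt2))$ in law.
\end{proposition}

\begin{proof}
We may assume that $t^{-1}\log L\to\lambda\in[0,\infty]$. If $\lambda<1/4$, then $\E|M_{L,t}-L|\le2L=o(\sigma)$. If $1/4\le\lambda<2/3$, then Theorem \ref{th:stable} applies with $1<\alpha<2$. Moreover $b_L=o(\sigma)$, because
\[
t^{-1}\log(\sigma^2/b_L^2)\to\gamma(2)-\gamma(\alpha)-(2-\alpha)\gamma'(\alpha)>0.
\]
In both cases $\Delta=-\infty$ and the limit is $0$, as asserted.

Let $\lambda\ge2/3$. By \eqref{A3b} and \eqref{var}, $\E A_3\le C\ell_1=o(\sigma)$, $\Var\Sigma_2=o(\sigma^2)$ and $\Var\Sigma_1\sim\sigma^2$. So only $(\Sigma_1-n\ell_1)/\sigma$ matters.

If $\lambda>2/3$, then $\Delta=+\infty$. By Lemma \ref{lem:mom}, for $0<\varepsilon\le1$,
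\[
\frac{n\,\E|Y_{\ell_1}-\ell_1|^{2+\varepsilon}}{\sigma^{2+\varepsilon}}\le C\ell_1^2\exp\Big\{\Big(\gamma(2+\varepsilon)-\frac{2+\varepsilon}8\Big)t-\frac\varepsilon2\log L\Big\}.
\]
The coefficient of $t$ is $\varepsilon/3+O(\varepsilon^2)$, so the right side tends to zero for small $\varepsilon$. Lyapunov's central limit theorem applies, as in \cite{KY}.

If $\lambda=2/3$, use \eqref{laplace} with $k=1$, $d=\sigma$ and $\chi(y)=y$. Here $n\delta^2\le C\ell_1/V(t)\to0$. By \eqref{rho}, the main term equals
\[
\frac{\theta^2}2\,\frac{n\E Y_{\ell_1}^2}{\sigma^2}\int_\R\frac{1-\e^{-\theta y(z)}}{\theta y(z)}\,\rho_2(z)\,\d z,\qquad y(z)=\frac{\e^{11t/24+z\sqrt t}}\sigma=\e^{(z-\Delta_L(t)/2)\sqrt t+O(1)}.
\]
By Proposition \ref{pr:mom}, $n\E Y_{\ell_1}^2\sim8L\e^{t/4}\sim\sigma^2$. The fraction in the integrand lies in $[0,1]$. It tends to $1$ for $z<\Delta/2$ and to $0$ for $z>\Delta/2$. Since $\rho_2$ converges in $L^1$ to the ${\rm N}(0,1/2)$ density, the limit is $\frac12\theta^2\Phi(\Delta/\sqrt2)$.
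\end{proof}

\begin{proof}[Proof of Theorem \ref{th:FCLT}]
Let $\sigma^2=LV(T)\ge LT$, $\cN_L(r)=(M_{L,\tau_L(r)}-L)/\sigma$ and $\phi=\Phi(\Delta/\sqrt2)$. The Dirichlet solution $u^D$ lies below $U$ and below the other two solutions. Its integral $M^D_{L,\bullet}$ is a continuous supermartingale, and
\[
0\le L-\E M^D_{L,t}\le2\,\E\sup_{s\le t}B_s\le2\sqrt T=o(\sigma)\qquad\text{for }t\le T.
\]
In the Neumann and periodic cases $M_{L,\bullet}$ is a continuous martingale. Doob's inequality for the nonnegative submartingale $M_{L,\bullet}-M_{L,\bullet}^D$ shows that $\sup_{t\le T}(M_{L,t}-M^D_{L,t})/\sigma\to0$ in probability. So it suffices to treat these two cases, in which $\cN_L$ is a martingale.

The comparison with $u^D$ also gives $\E|M_{L,T}-Y_L(T)|\le4\sqrt T=o(\sigma)$, while $\Var Y_L(T)\le\sigma^2$. Hence the variables $\cN_L(r)$ are uniformly integrable as $L\to\infty$. For fixed $r\in(0,1]$, the time $\tau_L(r)$ is bounded away from zero and $T-\tau_L(r)$ is bounded. Thus $\Delta_L(\tau_L(r))\to\Delta$, and Proposition \ref{pr:CLT} gives $\cN_L(r)\to{\rm N}(0,\phi r)$. If $\phi=0$, then $\E|\cN_L(1)|\to0$, and Doob's inequality finishes the proof.

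Let $\phi>0$, so that $T=O(\log L)$, and fix $0<r_1<\dots<r_m\le1$. Use \eqref{blocks} at each time $\tau_L(r_i)$, with the values of $R$, $\ell_1$, $\ell_2$, $n$ that belong to time $T$. By \eqref{A3b} with $q=1$ and \eqref{var}, the vector $(\cN_L(r_i))_i$ is a sum of $n\to\infty$ i.i.d.\ vectors, up to an error that vanishes in probability. So every limit point is infinitely divisible. Its coordinates are Gaussian, so its L\'evy measure vanishes and it is a Gaussian vector. By uniform integrability it is a martingale in $i$. Its covariance is therefore $\phi\,(r_i\wedge r_j)$, and the finite-dimensional distributions converge.

For tightness, apply Doob's inequality to the submartingale $(|\cN_L(\bullet)-\cN_L(r)|-\varepsilon)_+$ on $[r,r+\delta]$. This gives
\[
\limsup_{L\to\infty}\P\Big\{\sup_{r\le r'\le r+\delta}|\cN_L(r')-\cN_L(r)|\ge2\varepsilon\Big\}\le\varepsilon^{-1}\E(|B_{\phi\delta}|-\varepsilon)_+=o(\delta)
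\]
as $\delta\to0$. Summing over $r=0,\delta,2\delta,\dots$ proves tightness in $C[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Gumbel}]
(1) Here $\Lambda\to\infty$ and $\beta=(12\Lambda/t)^{1/3}\to0$. Fix $\theta>0$ and let $q=\theta\beta$. Then $\gamma(q)t=\theta^3\Lambda/2-qt/24$. The quantities $\ell_1q^2$, $Lq^2$ and $qR^2/t$ are constant multiples of $\Lambda^{8/3}$, $\Lambda^{2/3}\e^\Lambda$ and $\Lambda^{7/3}$, respectively. Put $\xi=\beta(\log\hat Y_{\ell_1}+t/24)$. Since $Y^q-(Y-\hat Y)^q\le\hat Y^q\le Y^q$, Lemmas \ref{lem:mom} and \ref{lem:loc} and the bound \eqref{A3} give
\begin{equation}\label{mgf}
\Lambda^{-1}\log\E\e^{\theta\xi}\to\theta^3/2\quad\text{for all }\theta>0,\qquad \E(\e^{t/24}A_3)^\beta\le\e^{\Lambda/2+o(\Lambda)}.
\end{equation}
The limit $\theta^3/2$ is smooth and strictly convex on $(0,\infty)$. So the one-sided G\"artner-Ellis theorem \cite{PS} yields, for all $x>0$,
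\[
-\Lambda^{-1}\log\P\{\xi>\Lambda x\}\to I(x):=\sup_{\theta>0}(\theta x-\theta^3/2)=(2x/3)^{3/2}.
\]
Equivalently, $g_L(x):=\Lambda^{-1/2}\Phi^{-1}(\P\{\xi\le\Lambda x\})\to\sqrt{2I(x)}$. By Lemma \ref{lem:Gauss}(1), $g_L$ is concave on any compact subinterval of $(0,\infty)$ for large $L$. So its one-sided derivatives converge locally uniformly as well. Now $-\log\P\{\xi>r\}=\Upsilon(\sqrt\Lambda\,g_L(r/\Lambda))$, and $\Upsilon'(x)\sim x$ as $x\to\infty$. Hence
\[
-\frac{\d^+}{\d r}\log\P\{\xi>r\}=I'(r/\Lambda)+o(1),
\]
uniformly for $r/\Lambda$ in compact subsets of $(0,\infty)$. We have $I(3/2)=I'(3/2)=1$ and $\log n\sim\Lambda$. So there is $r_L\sim3\Lambda/2$ with $n\P\{\xi>r_L\}=1$, and
\begin{equation}\label{gum}
n\P\{\xi>r_L+x\}\to\e^{-x}\quad(x\in\R),\qquad n\P\{\xi>r_L-x\}\le\e^{2x}\quad(0\le x\le\Lambda).
\end{equation}

Set $m_L=r_L/\beta-t/24$, which has the stated form. Let $y_1,\dots,y_n$ be the independent copies of $\e^{\xi-r_L}$ that come from the long intervals, and let $y_*=\max y_i$. By \eqref{gum}, $\log y_*$ converges to the Gumbel law, and
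\begin{equation}\label{cubes}
n\E[1\wedge y_1^3]=\int_0^\infty3\e^{-3x}\,n\P\{\xi>r_L-x\}\,\d x\le3+n\e^{-3\Lambda}.
\end{equation}
Hence $\sum_iy_i^3$ is tight. For $\beta<1/3$,
\[
y_*\le(\e^{-m_L}A_1)^\beta=\Big(\sum_iy_i^{1/\beta}\Big)^\beta\le y_*^{1-3\beta}\Big(\sum_iy_i^3\Big)^\beta .
\]
So $\beta(\log A_1-m_L)$ converges to the Gumbel law.

Define $\xi'$ and $y_i'$ in the same way for the short intervals. A long interval contains $k=\lfloor\Lambda/4\rfloor$ intervals of length $\ell_2$ at mutual distances at least $2R$. Thus $\P\{\xi>r\}\ge1-(1-\P\{\xi'>r\})^k$. For $r\ge r_L-\Lambda$ the left side tends to zero, and so $\P\{\xi'>r\}\le2\P\{\xi>r\}/k$. As in \eqref{cubes}, $n\E[1\wedge(y_1')^3]\to0$. Therefore $(\e^{-m_L}A_2)^\beta\le(\sum_i(y_i')^3)^{1/3}\to0$ in probability. By \eqref{mgf}, also $\E(\e^{-m_L}A_3)^\beta\le\e^{-\Lambda+o(\Lambda)}$. Since $A_1^\beta\le M_{L,t}^\beta\le A_1^\beta+A_2^\beta+A_3^\beta$, part (1) follows.

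(2) After passing to a subsequence, either $t=o(L^{3/2})$ or $t/L\to\infty$. Part (1) in the first case, and Lemma \ref{lem:Gauss}(3) in the second, give
\begin{equation}\label{anti}
\sup_{r\in\R}\P\{r\le\log M_{L,t}\le r+1\}\to0 .
\end{equation}
Suppose that $(M_{L,t}-a_L)/b_L\to S$ with $S$ nondegenerate. Choose $x_0<x_1<x_2$ with $\P\{S<x_0\}>0$ and $\P\{x_1<S<x_2\}>0$. Since $M_{L,t}\ge0$, we have $a_L+b_Lx_0>0$ for large $L$. Therefore
\[
\frac{a_L+b_Lx_2}{a_L+b_Lx_1}\le\frac{x_2-x_0}{x_1-x_0}.
\]
So $\log M_{L,t}$ lies in a deterministic interval of bounded length with probability bounded away from zero. This contradicts \eqref{anti}.
\end{proof}

\appendix
\section{Appendix}

We collect here the two estimates used in Sections \ref{sec:p} and \ref{sec:asym}.

\begin{lemma}\label{lem:smooth}
Let $0<q_0\le q\le1$. There are random variables $\zeta_{i,j}$, depending only on the noise in $[0,1]\times\R$, such that for every nonzero $v\ge0$ and all $x,x'\in[i,i+1]$,
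\[
\cZ_1v(x)\,(\cZ_1v(x'))^{q-1}\le\sum_{j\in\Z}\zeta_{i,j}\,(v)_j^q,\qquad \|\zeta_{i,j}\|_k\le C_{k,q_0}\,\e^{-q_0(i-j)^2/4}.
\]
\end{lemma}

\begin{proof}
Let $z^+_{i,j}$ and $z^-_{i,j}$ be the supremum and the infimum of $Z(1,\cdot|0,\cdot)$ on $[i,i+1]\times[j,j+1]$. Then $\cZ_1v(x)\le\sum_jz^+_{i,j}(v)_j$, and $\cZ_1v(x')\ge z^-_{i,j}(v)_j$ for each $j$. So we may take $\zeta_{i,j}=z_{i,j}^+(z^-_{i,j})^{q-1}$. By (G2) and (G3), $\|\zeta_{i,j}\|_k\le C\exp\{-q(i-j)^2/2+C|i-j|\}$.
\end{proof}

\begin{lemma}\label{lem:UI}
Let $0<q\le1$. The random variable $\big(\sum_j\sup_{[j,j+1]}w_p^q\big)^{p/q}\big/\int w_p^p$ is bounded in $L^{5/4}(\Omega)$, uniformly for $p$ in compact subsets of $[q,\infty)$.
\end{lemma}

\begin{proof}
Let $O_j$ be the ratio of the supremum to the infimum of $w_p$ on $[j,j+1]$. Since $\int w_p^p\ge\inf_{[j,j+1]}w_p^p$, the variable is at most
\[
\Big(\sum_jO_j^q\,w_p(j)^{q/2}\Big)^{p/q}\Big(\int w_p^p\Big)^{-1/2}.
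\]
All moments of $O_j$ and of the second factor are uniformly bounded. Since $\E[w_p(j)^r]=\e^{-r(p-r)|j|/2}$, H\"older's inequality gives $\E[(O_jw_p(j)^{1/2})^{3p/2}]\le C\e^{-c|j|}$. By Minkowski's inequality in $L^{3p/(2q)}$, the first factor is bounded in $L^{3/2}$. Another application of H\"older's inequality finishes the proof.
\end{proof}

\end{document}
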